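\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frob}{Frob}

\title[Sylow subgroups and the Neukirch--Uchida theorem]{The Neukirch--Uchida theorem and Sylow subgroups of Galois groups over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether a $p$-Sylow subgroup of a large Galois group over a number field determines its fixed field. This amounts to a pro-$p$ Neukirch--Uchida theorem for fields of infinite degree over $\Q$. Assuming the weak $p$-adic Schanuel conjecture, of which a proof was recently announced, we prove such a theorem under a condition on ramification. It follows that every number field is determined by any single Sylow subgroup of its maximal prosupersolvable, or prometanilpotent, Galois group. For Sylow subgroups of the full absolute Galois group we obtain only a criterion for an isomorphism to come from fields.

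\medskip
{\bf MSC classes (2020):} 11R32, 11R34, 12F10, 11J81.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Neukirch and Uchida \cite{Neu,Uch76} recovers a number field from its absolute Galois group. Much smaller quotients of this group are now known to suffice, cf.~\cite{Uch79,ST,KS}. Pop asked whether its Sylow subgroups suffice as well. Lubotzky and Neftin \cite{LN} showed that they do not: the Sylow subgroups attached to nonisomorphic number fields can be conjugate in the absolute Galois group of $\Q$. This leaves open whether a Sylow subgroup determines its own fixed field.

Fix a prime $p$. For an algebraic extension $F$ of $\Q$, let $F(p)$ be its maximal pro-$p$ extension and put $P_F:=\Gal(F(p)/F)$. Call $F$ \emph{$p$-closed} if $F(p)=F$. An isomorphism $\varphi$ of Galois groups is \emph{induced} by a field isomorphism $\tau$ if $\varphi(\sigma)=\tau\sigma\tau^{-1}$ for all $\sigma$.

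\bigskip
\noindent{\bf Sylow reconstruction problem.} Let $\Omega/K$ and $\Omega'/K'$ be $p$-closed Galois extensions of number fields. Is every isomorphism between $p$-Sylow subgroups of $\Gal(\Omega/K)$ and $\Gal(\Omega'/K')$ induced by a field isomorphism $\Omega\to\Omega'$?
\bigskip

If $F$ is the fixed field of such a Sylow subgroup, then $\Omega=F(p)$ and the subgroup is $P_F$. The field $F$ usually has infinite degree over $\Q$.

The closest results known to us are: (1) an affirmative answer when the two fixed fields are number fields, and either $p=2$ or one of them has a complex place, by Shimizu \cite{Shi}; (2) a Neukirch--Uchida theorem for the full absolute Galois groups of certain infinite extensions of $\Q$, by Minamide, Sawada and Tsujimura \cite{MST}; and (3) a partial description of the Sylow subgroups of the absolute Galois group of $\Q$, by Bary-Soroker, Jarden and Neftin \cite{BJN}. Shimizu's proof assumes the following statement. He also announces a proof without it for number fields containing $\mu_p$.

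\bigskip
\noindent{\bf Weak $p$-adic Schanuel conjecture $(\mathrm S_p)$.} If the $p$-adic logarithms of finitely many nonzero algebraic numbers are linearly independent over $\Q$, then they are algebraically independent over $\Q$.
\bigskip

A proof of $(\mathrm S_p)$ has been announced by OpenAI, as reported in \cite[\S0]{Shi}. We have not checked that proof, and we keep $(\mathrm S_p)$ as an explicit hypothesis. It is used only in Lemma \ref{lem:transcendence}.

\subsection{Main results}
We solve the problem for the following class of fixed fields.

\begin{defi}
Let $F$ be an algebraic extension of $\Q$ containing $\mu_p$. A \emph{base} of $F$ is a number field $K$ with $\mu_p\subset K\subset F$ such that all finite subextensions of $F/K$ have degree prime to $p$. The base is \emph{moderate} if the ramification indices of these subextensions at the primes not dividing $p$ are also prime to $p$. We call $F$ \emph{moderate} if it has a moderate base.
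\end{defi}

\begin{thm}\label{thm:main}
Assume $(\mathrm S_p)$, and let $F$ and $F'$ be moderate. Then every isomorphism $P_F\to P_{F'}$ is induced by a unique field isomorphism $F(p)\to F'(p)$. In particular, $P_F\cong P_{F'}$ implies $F\cong F'$.
\end{thm}

For instance, let $\Omega_0\supset\mu_p$ be a Galois extension of a number field $K$ whose ramification indices away from $p$ are prime to $p$. One may take any Galois extension of degree prime to $p$ containing $\mu_p$, or the maximal extension unramified outside $p$. The fixed field of a $p$-Sylow subgroup of $\Gal(\Omega_0(p)/K)$ lies in $\Omega_0$ and is moderate, so the theorem applies to it.

For some quotients of the absolute Galois group, the fixed field of a Sylow subgroup remembers the ground field. Pop's question then has an affirmative answer, and one prime is enough. Recall that a group is \emph{metanilpotent} if it has a nilpotent normal subgroup with nilpotent quotient.

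\begin{thm}\label{thm:classes}
Assume $(\mathrm S_p)$. Let $\mathcal C$ be the class of finite supersolvable groups or the class of finite metanilpotent groups, and let $K,L$ be number fields. If the maximal pro-$\mathcal C$ Galois groups of $K$ and $L$ have isomorphic $p$-Sylow subgroups, then $K\cong L$.
\end{thm}

For supersolvable groups and $p=2$ the Sylow subgroup is $P_K$, and this case is Shimizu's theorem. In all other cases the fixed fields have infinite degree. In contrast with \cite{Shi}, totally real fields are not excluded when $p$ is odd.

As in Neukirch's work, an isomorphism $\varphi\colon P_F\to P_{F'}$ induces a bijection $\varphi_*$ between certain sets of places. The idea of comparing residue characteristics through $p$-adic logarithms at Frobenius elements is due to Takahashi and Shimizu, see \cite[\S3]{Shi}. Their argument uses that $\Hom(P_F,\Q_p)$ is finite dimensional. In infinite degree this fails. Moreover, $\varphi$ might send a character defined over a number field to one that is not, and $\varphi_*$ might spread the places above one prime over several residue characteristics. We attach finite dimensional invariants to finite families of sets of places, and compute them on each side with a normalized trace.

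\subsection{The absolute case}
We do not solve the problem for $\Omega=\Qb$. Here the fixed field $F$ has a base, but it is not moderate, since every extension of a base of degree prime to $p$ embeds in it. For arbitrary fields that contain $\mu_{2p}$ and have a base, we prove two criteria for $\varphi$ to come from fields. Unconditionally, it suffices that $\varphi_*$ preserve residue characteristics (Theorem \ref{thm:char}). Under $(\mathrm S_p)$, it suffices that $\varphi_*$ preserve the class of sets defined by finitely many primes of a number field (Proposition \ref{pro:char}). We do not know whether these conditions are automatic in the absolute case.

\section{Preliminaries}

\subsection{Bases}
Fix an embedding $\Qb\subset\Cp$. Homomorphisms of profinite groups are continuous. A nonarchimedean place is \emph{tame} if its residue characteristic is not $p$.

Let $F$ have a base. Every number field between a base and $F$ is again a base, and it is moderate if the smaller base is. The group $P_F$ is the inverse limit of the groups $P_K$ over the bases $K$. The maps $P_F\to P_K$ are onto, because $F\cap K(p)=K$.

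\begin{lem}\label{lem:base}
Let $K$ be a base of $F$ and let $M\subset K(p)$ be finite over $K$. Then $M$ is a base of $FM$, and it is moderate if $K$ is.
\end{lem}

\begin{proof}
Let $K_1/K$ be a finite subextension of $F/K$. The degrees of $K_1$ and $M$ are coprime, so $[K_1M:M]=[K_1:K]$. Let $I$ be an absolute inertia group of $K$ at a tame place, and let $I_1,I_M\subset I$ be those of $K_1$ and $M$. There is a normal subgroup $J\subset I$ of order prime to $p$ with $I/J\cong\Z_p$, and $J\subset I_M$. If $[I:I_1]$ is prime to $p$, then $I_1J=I$. Hence $(I_1\cap I_M)J=I_M$, and $[I_M:I_1\cap I_M]$ is prime to $p$.
\end{proof}

Every finite extension of $F$ in $F(p)$ has the form $FM$, and every number field in $F(p)$ is contained in such an $M$. In particular, our hypotheses pass to the fixed fields of open subgroups of $P_F$.

From here until the end of the proof of Theorem \ref{thm:char}, $F$ and $F'$ are fields that have a base and contain $\mu_{2p}$, and all bases are taken to contain $\mu_{2p}$. This is a restriction only for $p=2$. These fields are totally imaginary, and the cyclotomic character $\chi$ maps $P_F$ into $1+2p\Z_p$.

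\subsection{Decomposition groups}\label{sec:dec}
Let $w$ be a nonarchimedean place of $F(p)$. Denote by $I_w\subset D_w\subset P_F$ its inertia and decomposition groups, and by $F_w$ the union of the completions at $w$ of the number fields in $F$. Every element of $F(p)$ is a $p$-th power, hence so is every element of $F(p)_w$. Thus $D_w$ is the maximal pro-$p$ Galois group of $F_w$.

Let $Y$ be the set of tame places $w$ of $F(p)$ at which the local degrees of the number fields in $F$ have bounded $p$-part. It does not change when $F$ is replaced by a finite extension in $F(p)$. For $w\in Y$, the structure of tame extensions gives
\[D_w\cong I_w\rtimes\Z_p,\qquad I_w=\ker(\chi|_{D_w})\cong\Z_p,\]
and $D_w$ acts on $I_w$ through $\chi$, see \cite[\S7.5]{NSW}. In particular, $D_w$ is a Demushkin group of rank two, and $I_w$ is the centralizer of $[D_w,D_w]$ in $D_w$.

\begin{lem}\label{lem:full}
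Let $K$ be a base of $F$ and $\bar v$ a tame place of $K(p)$. There is $w\in Y$ above $\bar v$ such that $D_w$ maps onto the decomposition group of $\bar v$ in $P_K$.
\end{lem}

\begin{proof}
Let $v=\bar v|_K$. In each finite subextension of $F/K$, the local degrees above $v$ add up to a number prime to $p$, so one of them is prime to $p$. By compactness there is a place $w$ of $F(p)$ above $v$ for which $F_w/K_v$ has degree prime to $p$. Then $w\in Y$, and $D_w$ maps onto a decomposition group of $v$ in $P_K$. Since $P_F\to P_K$ is onto, a conjugate of $w$ lies above $\bar v$.
\end{proof}

Together with Lemma \ref{lem:base}, this shows that every tame prime $v$ of a number field in $F(p)$ lies below some element of $Y$. We write $Y_v$ for the set of these elements.

\subsection{The local correspondence}
The next lemma is Neukirch's argument, cf.~\cite[\S12.1]{NSW} and \cite[\S1]{Shi}. We include it because $F$ may have infinite degree.

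\begin{lem}\label{lem:local}
Distinct nonarchimedean places of $F(p)$ have decomposition groups with trivial intersection. Every closed subgroup of $P_F$ that is a Demushkin group of rank two is contained in $D_w$ for a unique $w\in Y$.
\end{lem}

\begin{proof}
Let $E$ be the fixed field of $D_{w_1}\cap D_{w_2}$, where $w_1\ne w_2$. Both places are the unique extensions of their restrictions to $E$. These restrictions are therefore distinct, and an element of $E$ that is a local $p$-th power at either of them is a $p$-th power in $E$. Given $x\in E^\times$, choose $y\in E^\times$ close to $x$ at $w_1$ and close to $1$ at $w_2$. Then $x/y$ and $y$ are $p$-th powers. Hence $E$ is $p$-closed, so $E=F(p)$.

Now let $H$ be a Demushkin subgroup of rank two, with fixed field $E$. Since $H=P_E$, inflation embeds $H^2(H,\Fp)\ne0$ in $\Br(E)$. The map $\Br(E)\to\prod_w\Br(E_w)$ is injective, by the case of number fields and compactness. Thus, for some nonarchimedean $w$, we have $\Br(E_w)[p]\neq0$ and the restriction
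\[H^2(H,\Fp)\longrightarrow H^2(H\cap D_w,\Fp)\]
is nonzero. Restriction to a subgroup of index $p$ kills $H^2(H,\Fp)$, because corestriction from that subgroup is bijective in degree two \cite[I.4.5]{Ser}. Therefore $H\subset D_w$.

As $\Br(E_w)[p]\ne0$, the field $E_w$ has degree prime to $p$ over a local field $k\supset\mu_p$. So $k^\times/k^{\times p}$ embeds in the two-dimensional space $H^1(H,\Fp)$. If $w$ divided $p$, its dimension would be $[k:\Q_p]+2$. Hence $w$ is tame and lies in $Y$.
\end{proof}

Let $\varphi\colon P_F\to P_{F'}$ be an isomorphism, and let $Y'$ be the set attached to $F'$. Applying the lemma to $\varphi$ and $\varphi^{-1}$ gives a unique bijection
\[\varphi_*\colon Y\longrightarrow Y',\qquad \varphi(D_w)=D_{\varphi_*w}.\]
It is equivariant, and it is unchanged when $\varphi$ is restricted to an open subgroup. By the description in \S\ref{sec:dec},
\begin{equation}\label{eq:chi}
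\varphi(I_w)=I_{\varphi_*w},\qquad \chi(\varphi(\sigma))=\chi(\sigma)\quad\text{for } w\in Y,\ \sigma\in D_w.
\end{equation}

\subsection{Characters and logarithms}\label{sec:logs}
Put $V(F):=\Hom(P_F,\Q_p)$ and $\lambda:=\log\chi\in V(F)$. For $w\in Y$ the group $I_w/[D_w,D_w]$ is finite. So every $\psi\in V(F)$ kills $I_w$, and there is a unique number $\psi[w]\in\Q_p$ with
\[\psi|_{D_w}=\psi[w]\cdot\lambda|_{D_w}.\]
By \eqref{eq:chi}, these numbers are preserved by isomorphisms:
\begin{equation}\label{eq:values}
(\psi\circ\varphi^{-1})[\varphi_*w]=\psi[w].
\end{equation}
If $\psi$ comes from a base $K$ and $w$ lies above the prime $v$ of $K$, then $\psi[w]$ equals $\psi[v]:=\psi(\Frob_v)/\log Nv$. We extend $\psi\mapsto\psi[v]$ linearly to $V(K)\otimes\Cp$.

For a number field $K$, class field theory identifies $V(K)\otimes\Cp$ with the space of vectors $(c_\iota)$, indexed by the embeddings $\iota\colon K\to\Qb$, such that
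\begin{equation}\label{eq:units}
\sum_\iota c_\iota\log\iota(\varepsilon)=0\qquad\text{for all }\varepsilon\in\mathcal O_K^\times.
\end{equation}
If $\beta\in K$ generates a positive power of a tame prime $v$, then
\begin{equation}\label{eq:frob}
\psi[v]=\frac{\sum_\iota c_\iota\log\iota(\beta)}{\sum_\iota\log\iota(\beta)}.
\end{equation}
See \cite[Lemmas 2.4, 2.5]{Shi}, where the coefficients have the opposite sign.

For a prime $q\neq p$, let $E_q\subset\Cp$ be the field generated by the logarithms of all algebraic numbers that are units at every place above $pq$. Call $\psi$ \emph{$E_q$-rational} if all $c_\iota$ lie in $E_q$. The equations \eqref{eq:units} have coefficients in $E_q$, and so does the linear form \eqref{eq:frob} when $v\nmid q$.

\section{Cylinders and residue characteristics}

The aim of this section is to show that $\varphi_*$ preserves residue characteristics. A prime of a number field will be replaced by the whole set of places above it.

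\begin{defi}
A \emph{cylinder} in $Y$ is a set $\bigcup_{v\in T}Y_v$, where $T$ is a finite set of tame primes of a number field $M\subset F(p)$. We say that it is \emph{defined over $M$}.
\end{defi}

A cylinder defined over $M$ is defined over every larger number field in $F(p)$. Hence cylinders are closed under finite unions and intersections. A $P_F$-stable cylinder is defined over a base of $F$. Indeed, we may take $M$ to be a Galois $p$-extension of a base $K$. Since the sets $Y_v$ are nonempty and $P_F$ maps onto $\Gal(M/K)$, the set $T$ is then stable under $\Gal(M/K)$.

The following lemma is the only place where the condition on ramification is used.

\begin{lem}\label{lem:cylinders}
If $F$ and $F'$ are moderate, then $\varphi_*$ and $\varphi_*^{-1}$ take cylinders to cylinders.
\end{lem}

\begin{proof}
For an open subgroup $U\subset P_F$ and $\theta\in\Hom(U,\Fp)$, put
\[R(\theta):=\{w\in Y\mid\theta(I_w\cap U)\ne0\}.\]
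By \eqref{eq:chi}, the family of these sets is preserved by $\varphi_*$ and its inverse. It suffices to show that the cylinders are exactly the finite unions of sets $R(\theta_1)\cap R(\theta_2)$.

After choosing a generator of $\mu_p$, we may write $\theta$ as the Kummer character $\theta_x$ of some $x\in K^\times$, where $K$ is a moderate base of the fixed field of $U$. The ramification indices of that field over $K$ at tame places are prime to $p$. Therefore $R(\theta_x)$ is the union of the $Y_v$ over the tame primes $v$ of $K$ with $p\nmid\ord_v(x)$, which is a cylinder.

Conversely, every cylinder is defined over such a $K$, for a suitable $U$. Given a tame prime $v$ of $K$, choose $x\in K^\times$ with $\ord_v(x)=1$. Then choose $y\in K^\times$ with $\ord_v(y)=1$ that is a unit at the other primes in the support of $x$. We get $Y_v=R(\theta_x)\cap R(\theta_y)$.
\end{proof}

An element of $V(F)$ need not come from a number field. The next lemma replaces it by one that does, without changing the values we need.

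\begin{lem}\label{lem:trace}
Let $K$ be a base of $F$. There is a linear retraction $\tr\colon V(F)\to V(K)$ with the following property. If $v$ is a tame prime of $K$ and $\psi[w]=b$ for all $w\in Y_v$, then $(\tr\psi)[v]=b$.
\end{lem}

\begin{proof}
The group $\Hom(P_F,\Z/p^n)$ is the union of the groups $H^1(K_1,\Z/p^n)$ over the bases $K_1\supset K$. The degrees $[K_1:K]$ are invertible modulo $p^n$, and the maps
\[[K_1:K]^{-1}\mathrm{cor}_{K_1/K}\colon H^1(K_1,\Z/p^n)\longrightarrow H^1(K,\Z/p^n)\]
are compatible as $K_1$ and $n$ vary. Taking limits and inverting $p$ gives the retraction $\tr$.

Since $\tr\lambda=\lambda$, we may subtract $b\lambda$ from $\psi$ and assume that $b=0$. We may also assume that $\psi$ takes values in $\Z_p$. The reduction of $\psi$ modulo $p^n$ comes from some $\eta\in H^1(K_1,\Z/p^n)$, and it vanishes on $D_w$ for all $w\in Y_v$. By Lemma \ref{lem:full} for the base $K_1$, the class $\eta$ is locally trivial at every prime of $K_1$ above $v$. Its corestriction is then locally trivial at $v$. As $n$ is arbitrary, $(\tr\psi)[v]=0$.
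\end{proof}

We next produce a value $\psi[v_0]$ that really involves the residue characteristic of $v_0$. We cannot restrict to primes of degree one, since $F$ may have no places of degree one.

\begin{lem}\label{lem:transcendence}
Assume $(\mathrm S_p)$. Let $K\supset\mu_{2p}$ be a number field and $v$ a prime of $K$ above $q\ne p$. There are a cyclic extension $M/K$ of degree $p$, a prime $v_0$ of $M$ above $v$, and an $E_q$-rational element $\psi\in V(M)\otimes\Cp$ such that $\psi[v_0]\notin E_q$.
\end{lem}

\begin{proof}
Choose a prime $r\nmid pq$ that splits completely in $K$, and a prime $\mathfrak r$ of $K$ above it. Choose $x\in K^\times$ that has valuation one at $\mathfrak r$, is a unit at the other primes above $r$, and is a $p$-th power in $K_v$. Put $M:=K(x^{1/p})$, and let $v_0$ be any prime above $v$.

Consider the vectors $(c_\iota)$, indexed by the embeddings of $M$, whose sum over the $p$ extensions of each embedding of $K$ is zero. They form a space of dimension $(p-1)[K:\Q]$, and they satisfy \eqref{eq:units} for $\varepsilon\in\mathcal O_K^\times$. As $K$ is totally imaginary, $\mathcal O_M^\times/\mathcal O_K^\times$ has rank $(p-1)[K:\Q]/2$. So this space contains a nonzero solution $(c_\iota)$ of \eqref{eq:units} for $M$, with entries in $E_q$. Let $\psi$ be the corresponding element, and suppose that $b:=\psi[v_0]$ lies in $E_q$.

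Let $N$ be the Galois closure of $M/\Q$, with group $G$. Let $\mathfrak Q$ be a prime of $N$ above $v_0$, with decomposition group $D\subset G$. Choose $\alpha\in N^D$ generating a positive power of $\mathfrak Q$. Formula \eqref{eq:frob} with $\beta=N_{N/M}(\alpha)$ gives
\[\sum_{gD\in G/D}\Big(\sum_{d\in D}(c_{gd|_M}-b)\Big)\log g\alpha=0.\]
The numbers $g\alpha$, for $gD\in G/D$, are supported on distinct primes above $q$. An algebraic unit of $\Cp$ with logarithm zero is a root of unity. Hence the $\log g\alpha$ are linearly independent over $\Q$ modulo the span of the logarithms that generate $E_q$. By $(\mathrm S_p)$ they are algebraically independent over $E_q$. It follows that
\begin{equation}\label{eq:constant}
\sum_{d\in D}c_{gd|_M}=|D|\,b\qquad\text{for all }g\in G.
\end{equation}

Let $\mathfrak R$ be a prime of $N$ above $\mathfrak r$. Its inertia group fixes $K$ and contains an element $t$ that generates $\Gal(M/K)$. Let $d\in D$. If $d$ does not fix $K$ pointwise, then $d^{-1}\mathfrak R$ lies above a prime of $K$ other than $\mathfrak r$, because $r$ splits completely. So $dM$ is unramified at $\mathfrak R$, and $td|_M=d|_M$. If $d$ fixes $K$ pointwise, then it fixes $M$ pointwise, because $v$ splits in $M$. Subtracting \eqref{eq:constant} for $g$ from \eqref{eq:constant} for $gt$ now gives
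\[|D\cap\Gal(N/K)|\cdot(c_{gt|_M}-c_{g|_M})=0.\]
Thus $c_\iota$ depends only on $\iota|_K$. Since its sums over the extensions of each $\iota|_K$ vanish, $(c_\iota)$ is zero. This is a contradiction.
\end{proof}

\begin{pro}\label{pro:char}
Assume $(\mathrm S_p)$. If $\varphi_*$ and $\varphi_*^{-1}$ take cylinders to cylinders, then $\varphi_*$ preserves residue characteristics.
\end{pro}

\begin{proof}
Suppose that $w\in Y$ lies above $q$ and that $\varphi_*w$ does not. The set
\[Z:=\varphi_*^{-1}\{w'\in Y'\mid w'\text{ lies above }q\}\]
is a cylinder not containing $w$. It is defined over a base $K$ of a finite extension $F_1\subset F(p)$ of $F$. For $v:=w|_K$ we have $Y_v\cap Z=\emptyset$. Let $M$, $v_0$ and $\psi$ be given by Lemma \ref{lem:transcendence}. Replace $F$ by $F_1M$, and $F'$ by the corresponding extension. This changes neither $Y$, $Y'$ nor $\varphi_*$, and $M$ is now a base of $F$.

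Let $n:=\dim V(M)$. By Chebotarev's theorem, a character vanishing at almost all Frobenius elements is zero. We may therefore choose tame primes $v_1,\dots,v_n$ of $M$, with $v_i\nmid q$ and $Y_{v_i}\cap Z=\emptyset$, such that the forms $\eta\mapsto\eta[v_i]$ are a basis of the dual of $V(M)$. Define
\[\mathcal V:=\left\{(b_0,\dots,b_n)\in\Q_p^{n+1}\ \middle|\
\begin{array}{l}\text{there is }\eta\in V(F)\text{ with }\eta[y]=b_i\\
\text{for all }y\in Y_{v_i}\text{ and }0\le i\le n\end{array}\right\}.\]
We compute this space in two ways.

By Lemma \ref{lem:trace}, we may take $\eta\in V(M)$ in the definition. Hence $\mathcal V$ is the hyperplane $b_0=\sum_{i=1}^na_ib_i$, where the $a_i\in\Q_p$ are determined by
\begin{equation}\label{eq:relation}
\eta[v_0]=\sum_{i=1}^na_i\,\eta[v_i]\qquad\text{for all }\eta\in V(M).
\end{equation}

On the other hand, the sets $\varphi_*(Y_{v_i})$ are $P_{F'}$-stable cylinders. They are therefore given by finite sets $T_0,\dots,T_n$ of primes of a single base $L$ of $F'$. None of these primes divides $q$, since the $Y_{v_i}$ avoid $Z$. By \eqref{eq:values} and Lemma \ref{lem:trace} for $F'$, a vector $(b_i)$ lies in $\mathcal V$ if and only if some $\eta'\in V(L)$ satisfies $\eta'[u]=b_i$ for all $u\in T_i$ and all $i$. By \S\ref{sec:logs}, the space $\mathcal V\otimes\Cp$ is then a coordinate projection of the solution space of a linear system with coefficients in $E_q$. So it is defined over $E_q$, and $a_1,\dots,a_n\in E_q$.

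Finally, \eqref{eq:relation} holds for $\psi$ by linearity. As $\psi$ is $E_q$-rational and $v_i\nmid q$ for $i\ge1$, the right hand side lies in $E_q$. This contradicts $\psi[v_0]\notin E_q$.
\end{proof}

\section{Recovering the fields}

We now show that residue characteristics determine the isomorphism. The following theorem uses neither $(\mathrm S_p)$ nor any condition on ramification.

\begin{thm}\label{thm:char}
Let $F$ and $F'$ have bases and contain $\mu_{2p}$. Let $\varphi\colon P_F\to P_{F'}$ be an isomorphism such that $\varphi_*$ preserves residue characteristics. Then $\varphi$ is induced by a unique field isomorphism $F(p)\to F'(p)$.
\end{thm}

\begin{proof}
We proceed in four steps. The use of free modules in Steps 2 and 3 goes back to Uchida \cite{Uch76,Uch79}.

Let $N/\Q$ be a finite Galois extension containing a base of $F$ and a base of $F'$. Then $K:=N\cap F$ and $K':=N\cap F'$ are bases. Put
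\[G:=\Gal(N/\Q),\qquad H:=\Gal(N/K),\qquad H':=\Gal(N/K').\]
Let $H/O$ and $H'/O'$ be the largest quotients that are $p$-groups. Restriction gives surjections $\pi_N\colon P_F\to H/O$ and $\pi'_N\colon P_{F'}\to H'/O'$. As $N$ grows, their kernels form fundamental systems of neighbourhoods of the identity.

\subsection*{Step 1: Descending $\varphi$ to $N$}
We claim that $\varphi(\ker\pi_N)=\ker\pi'_N$. Choose a finite Galois extension $N_1/\Q$ containing $N$ such that $\pi_N\varphi^{-1}=\rho\,\pi'_{N_1}$ for some homomorphism $\rho$. The group $H_1':=\Gal(N_1/N_1\cap F')$ maps onto $H'$. The kernel of the induced map on largest $p$-quotients is therefore the image of $H_1'\cap\Gal(N_1/N)$. We show that $\rho$ kills this image.

Let $s\in H_1'\cap\Gal(N_1/N)$. By Chebotarev's theorem, $s$ is the Frobenius element of a prime of $N_1$ above an unramified prime $q\ne p$. This $q$ splits completely in $N$. By Lemma \ref{lem:full}, there is $w'\in Y'$ above $q$ such that $\pi'_{N_1}(D_{w'})$ contains the image of $s$. The place $w:=\varphi_*^{-1}w'$ also lies above $q$, so $\pi_N(D_w)=1$. Hence $\rho$ kills the image of $s$.

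This proves $\ker\pi'_N\subset\varphi(\ker\pi_N)$, and the other inclusion follows by symmetry. We obtain an isomorphism $\varphi_N\colon H/O\to H'/O'$.

\subsection*{Step 2: Adding a free module}
Choose $x_1,x_2\in N^\times$ whose $2|G|$ conjugates are independent modulo $p$-th powers. This can be done by prescribing valuations above two primes that split completely in $N$. Adjoining the $p$-th roots of these conjugates gives a Galois extension $\widetilde N/\Q$. By Kummer theory, $A:=\Gal(\widetilde N/N)$ is a free $\Fp[G]$-module of rank two. In particular $H^2(G,A)=0$, and $\Gal(\widetilde N/\Q)\cong A\rtimes G$.

The subgroup fixing $\widetilde N\cap F$ has index prime to $p$ in $A\rtimes H$, so it contains $A$. Thus $\widetilde N\cap F=K$, and likewise $\widetilde N\cap F'=K'$. The largest $p$-quotient of $A\rtimes H$ is $A_O\rtimes H/O$, where $A_O$ denotes the coinvariants. By Step 1 for $N$ and $\widetilde N$, the map $\varphi_{\widetilde N}$ restricts to an isomorphism $f\colon A_O\to A_{O'}$ with
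\begin{equation}\label{eq:equivariant}
f(h\cdot z)=\varphi_N(h)\cdot f(z)\qquad\text{for }h\in H/O,\ z\in A_O.
\end{equation}
Writing bars for classes in the coinvariants, we claim that
\begin{equation}\label{eq:pointwise}
\text{for each }a\in A\text{ there is }g\in G\text{ with }f(\bar a)=\overline{g\cdot a}.
\end{equation}

Indeed, $a$ is the Frobenius element of a prime of $\widetilde N$ above an unramified prime $q\ne p$, and $q$ splits completely in $N$. By Lemma \ref{lem:full}, there are $w\in Y$ above $q$ and $\sigma\in D_w$ with $\pi_{\widetilde N}(\sigma)=\bar a$ and $\chi(\sigma)=q$. The place $\varphi_*w$ lies above a prime of $K'$ of norm $q$, and $\chi(\varphi(\sigma))=q$ by \eqref{eq:chi}. Since $\chi$ is injective on the decomposition group modulo inertia, $\varphi(\sigma)$ maps to a Frobenius lift in $P_{K'}$. Hence $f(\bar a)$ is the class of the Frobenius element of some prime of $\widetilde N$ above $q$. That element is conjugate to $a$, which proves \eqref{eq:pointwise}.

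\subsection*{Step 3: A single conjugating element}
Identify $A$ with $\Fp[G]^2$, so that $A_O=\Fp[O\backslash G]^2$ and $A_{O'}=\Fp[O'\backslash G]^2$. By \eqref{eq:pointwise}, $f$ preserves each of the two summands. Write $f=(f_1,f_2)$. Again by \eqref{eq:pointwise}, we have $f_1(O)=O'g$ for some $g\in G$, which we now fix.

Let $y\in G$. Applying \eqref{eq:pointwise} to $(1,y)$ gives $g_y\in G$ with $f_1(O)=O'g_y$ and $f_2(Oy)=O'g_yy$. Therefore
\[f_2(Oy)=O'gy\qquad\text{for all }y\in G.\]
Since $f_2$ is well defined and injective, $gOg^{-1}=O'$. For $h\in H$, equation \eqref{eq:equivariant} gives
\[O'gh=f_2(Oh)=\varphi_N(hO)\cdot O'g.\]
So $ghg^{-1}$ belongs to the coset $\varphi_N(hO)\subset H'$. It follows that $gHg^{-1}=H'$ and that conjugation by $g$ induces $\varphi_N$.

\subsection*{Step 4: Passing to the limit}
Let $C_N$ be the set of $g\in\Gal(\Qb/\Q)$ that map $N\cap F$ onto $N\cap F'$ and induce $\varphi_N$. These sets are closed, nonempty by Step 3, and decreasing in $N$. An element of their intersection maps $F$ onto $F'$, hence $F(p)$ onto $F'(p)$, and it induces $\varphi$.

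For uniqueness, let $\tau$ be an automorphism of $F(p)$ commuting with $P_F$. Then $D_{\tau w}=D_w$ for $w\in Y$, so $\tau$ fixes $Y$ pointwise by Lemma \ref{lem:local}. If $\tau\ne1$, it acts nontrivially on some $\tau$-stable number field in $F(p)$, and so it moves a tame prime $v$ of that field. This is impossible, since $Y_v\ne\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If both fields contain $\mu_{2p}$, combine Lemma \ref{lem:cylinders}, Proposition \ref{pro:char} and Theorem \ref{thm:char}.

In general, choose an open normal subgroup $U\subset P_F$ such that the fixed fields of $U$ and $\varphi(U)$ contain $\mu_{2p}$. They are moderate by Lemma \ref{lem:base}. So $\varphi|_U$ is induced by a unique isomorphism $\tau\colon F(p)\to F'(p)$. For $\sigma\in P_F$, the isomorphism $\varphi(\sigma)^{-1}\tau\sigma$ also induces $\varphi|_U$, and hence equals $\tau$. Thus $\tau$ induces $\varphi$, and it maps the fixed field $F$ onto $F'$.
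\end{proof}

\section{Supersolvable and metanilpotent Galois groups}

In this section we deduce Theorem \ref{thm:classes}. For a number field $K$, define $F_K$ as follows. In the supersolvable case, $F_K$ is the maximal abelian extension of $K$ of exponent dividing $p-1$. In the metanilpotent case, it is the maximal pronilpotent extension of $K$ of degree prime to $p$. In both cases $F_K/K$ is Galois of degree prime to $p$, so $K(\mu_p)$ is a moderate base of $F_K$.

\begin{lem}\label{lem:sylow}
The $p$-Sylow subgroups of the maximal pro-$\mathcal C$ Galois group of $K$ are isomorphic to $P_{F_K}$.
\end{lem}

\begin{proof}
The group $\Gal(F_K(p)/K)$ is pro-$\mathcal C$. This is clear in the metanilpotent case. In the supersolvable case it holds because the simple $\Fp$-representations of an abelian group of exponent dividing $p-1$ are one-dimensional. Its $p$-Sylow subgroup is $P_{F_K}$.

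It remains to show that the maximal pro-$\mathcal C$ extension of $K$ has degree prime to $p$ over $F_K(p)$. For this it suffices to find, in each $G\in\mathcal C$, normal subgroups $G_1\subset G_2$ such that $G_1$ has order prime to $p$, $G_2/G_1$ is a $p$-group, and $G/G_2$ is of the type that defines $F_K$.

If $G$ is supersolvable, take $G_1=O_{p'}(G)$ and $G_2=O_{p',p}(G)$. The latter is the intersection of the centralizers of the chief factors of order $p$, so $G/G_2$ embeds in a power of $\Fp^\times$. If $G$ is metanilpotent, let $B$ be a nilpotent normal subgroup with $G/B$ nilpotent. Take $G_1=O_{p'}(B)$, and let $G_2$ be the preimage of the $p$-Sylow subgroup of $G/B$.
\end{proof}

\begin{lem}\label{lem:ground}
If $F_K=F_L$ inside $\Qb$, then $K=L$.
\end{lem}

\begin{proof}
In the supersolvable case with $p=2$ we have $F_K=K$, so we exclude this case. Let $N\subset F_K$ be the Galois closure of $KL/K$. Put $r=2$ in the supersolvable case. In the metanilpotent case, let $r$ be an odd prime not dividing $p[N:K]$.

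Every cyclic extension $L_1/L$ of degree $r$ lies in $F_L=F_K$, and $NL_1/K$ is Galois. This is clear when $F_K/K$ is abelian. When it is pronilpotent, the $r$-Sylow subgroup of $\Gal(F_K/K)$ is a direct factor contained in $\Gal(F_K/N)$. So every character of order $r$ of $\Gal(F_K/N)$ extends to $\Gal(F_K/K)$, and its kernel is normal there.

Choose a prime $q\equiv1\pmod r$ that splits completely in $N$, and an embedding $\iota\colon N\to\Q_q$. Let $u$ be the prime of $L$ defined by $\iota$. By the Grunwald--Wang theorem \cite[\S9.2]{NSW}, which has no exceptional case in prime degree, we may take $L_1/L$ ramified at $u$ and split at the other primes above $q$. The primes of $N$ above $q$ that ramify in $NL_1$ are then exactly those above $u$. Since $NL_1/K$ is Galois, this set is stable under $\Gal(N/K)$. As $q$ splits completely, this means that $\iota h|_L=\iota|_L$ for all $h\in\Gal(N/K)$. Hence $L\subset K$, and $K\subset L$ by symmetry.
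\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classes}]
By Lemma \ref{lem:sylow}, we have $P_{F_K}\cong P_{F_L}$. Theorem \ref{thm:main} gives an automorphism $\tau$ of $\Qb$ with $F_L=\tau(F_K)=F_{\tau(K)}$. By Lemma \ref{lem:ground}, $\tau(K)=L$.
\end{proof}

\end{document}
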